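\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{{\bf q}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\scoh}{\sigma_{\rm coh}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The maximal rate of coherent neutrino magnetic conversion}\\[1cm]
{\bf Abstract}
\end{center}
We determine how large the coherent magnetic conversion of high-energy neutrinos in atomic Coulomb fields can be. The Fresnel saturation found for a parallel beam along a crystal axis disappears once the beam reaches the Bragg angles, and the rate then grows in proportion to the thickness. We derive upper bounds on this growth which hold for every arrangement of identical atoms with a given minimal spacing. A tungsten crystal attains up to 97\% of the bound set by the beam divergence and up to 83\% of the bound set by the energy spread. At 10 GeV and a divergence of $10^{-5}$, one metre of tungsten exceeds the saturation rate by a factor of $4\times10^{3}$.

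\bigskip

In \cite{RARE,Z} Zoller proposed aligned crystals as converters for the dipole transition $\nu_1\gamma\to\nu_2$. Neutrinos suffer no appreciable rescattering, so the amplitudes from the atoms of a row can add over long distances. Ref.~\cite{Z} showed that Fresnel diffraction ends this addition at about the Rayleigh length $L_R=pa^2$, where $p$ is the neutrino momentum and $a$ the screening radius of the atom. For a parallel beam along rows of spacing $d$, the coherent conversion probability was found to saturate at
\begin{equation}
R_F\simeq 16\,\sigma_0\,\frac{p^2a^4}{d^4},\qquad \sigma_0=\alpha Z^2b^2 , \label{RF}
\end{equation}
where $b$ is the effective transition moment. The sensitivity quoted in \cite{Z} for thick converters follows from this value.

Related problems suggest that (\ref{RF}) is not the limit. Coherent bremsstrahlung and scattering of charged particles at a small angle $\theta$ to atomic rows are enhanced by a factor $\sim a/\theta d$ at any thickness \cite{TM}. Bragg enhancement is also well established for axion--photon conversion \cite{AX}. On the other hand, for neutrino scattering at large Bragg angles the gain disappears on averaging over energy, see the discussion in \cite{AALV}. These results concern given structures. Material-independent bounds have been derived from sum rules for dark matter scattering on electrons \cite{DM}, and a numerical optimization of small clusters of resonant scatterers singled out straight chains \cite{SEW}. We know of no bound on neutrino conversion which covers all arrangements of the atoms.

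Here we obtain such bounds, eqs.~(\ref{B1}) and (\ref{B2}) below, and show that ordinary crystals nearly attain them. For a wide-band beam of divergence $\theta_0$ and lowest momentum $p_1$, the best thick converter of density $n$ and thickness $L$ has
\begin{equation}
R\sim \sigma_0\,nL\,\frac{L_c}{d},\qquad \frac1{L_c}=\frac{\theta_0}{a}+\frac1{p_1a^2}. \label{LAW}
\end{equation}
The Rayleigh length thus limits the enhancement per atom in every structure, but the rate does not saturate. The lattice sums which we use are those of standard kinematical diffraction \cite{TM}. The upper bounds combine Gallagher's device from the theory of the large sieve \cite{GAL} with a sign condition on the pair kernel, of the kind used in linear programming bounds for packings \cite{CE}.

We first fix the model, which is that of \cite{Z} extended to a general target and beam. We work at small angles and to first order in $b^2$. An isolated atom has
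\begin{equation}
\frac{d\sigma}{d^2q}=\frac{\sigma_0}{\pi}\,\frac{q^2}{(q^2+a^{-2})^2},\qquad a=(m_e\alpha Z^{1/3})^{-1}, \label{ATOM}
\end{equation}
where $\bq$ is the transverse momentum transfer. This is the standard normalization \cite{VE}, with the Bohr magneton $\mu_B=\sqrt{4\pi\alpha}/2m_e$. The cross section of \cite{Z} is larger by a factor $\pi$. We leave (\ref{RF}) as it stands, which can only understate our gain.

The target consists of $N$ identical atoms with mean positions $(\brho_j,z_j)$, any two of which are at least a distance $d$ apart. No periodicity is assumed. The atoms vibrate independently, with Gaussian displacements of variance $u^2$ per coordinate. We take $v=u/a\le1/2$ and $d>8a$. The beam is an incoherent mixture of plane waves with momenta $p\ge p_1$ and directions $\bth$ in the cone $|\bth|\le\theta_0$ around the $z$ axis. Energy conservation fixes the longitudinal momentum transfer,
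\begin{equation}
s=\frac{q^2+\Delta m^2}{2p}-\bth\cdot\bq ,\qquad \Delta m^2=m_2^2-m_1^2 . \label{S}
\end{equation}
The term $q^2/2p$ is the Fresnel phase of \cite{Z}.

The average over vibrations splits the cross section into two parts. The incoherent part does not depend on the arrangement and is at most that of $N$ isolated atoms. The coherent part is
\begin{equation}
\scoh=\frac{\sigma_0a^4}{\pi}\int d^2q\;q^2\phi(aq)\,\big\langle|S(\bq,s)|^2\big\rangle , \label{SIG}
\end{equation}
\begin{equation}
S(\bq,s)=\sum_{j=1}^N e^{i\bq\cdot\brho_j+isz_j},\qquad \phi(x)=\frac{e^{-v^2x^2}}{(1+x^2)^2},
\end{equation}
where the brackets denote the average over the beam. We have dropped $s^2$ from the photon propagator and the Debye--Waller factor. Keeping it could only lower $\scoh$. The rate $R$ is $\scoh$ divided by the area of the target.

Large momentum transfers are harmless. Put $Q=12/u$. Since $|S|\le N$, the region $q>Q$ contributes less than
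\[
\sigma_0N^2\,\frac{e^{-u^2Q^2}}{u^2Q^2}<10^{-64}\sigma_0N^2 .
\]
This is below $10^{-14}\sigma_0$ per atom even for $N=10^{50}$, and we omit it from now on. For $q\le Q$,
\begin{equation}
|s|\le\epsilon\equiv\theta_0Q+\frac{Q^2+|\Delta m^2|}{2p_1}. \label{EPS}
\end{equation}
We assume $\epsilon d\ll1$. For tungsten with $\theta_0\le10^{-4}$, $p_1\ge10$ GeV and $|\Delta m^2|\le(100\ {\rm keV})^2$ one has $\epsilon d<0.09$.

Two Hankel transforms will control everything:
\begin{equation}
k_m(r)=\int_0^\infty dx\,x^m\phi(x)J_0(rx),\qquad m=1,2 . \label{K}
\end{equation}
Their values $c_m=k_m(0)$ at the origin are
\begin{equation}
c_1=\frac12\left[1-v^2e^{v^2}E_1(v^2)\right],\qquad
c_2=\frac\pi4(1+2v^2)\,e^{v^2}{\rm erfc}\,v-\frac{\sqrt\pi}{2}\,v ,
\end{equation}
where $E_1$ is the exponential integral.

Consider first a wide crystal slab with rows of period $d$ along the $z$ axis. The rows form a plane lattice with cell area $A=1/nd$. We denote its reciprocal vectors by $\bG$ and their smallest nonzero length by $G_1$. The sum along a row gives $\sin(sL/2)/\sin(sd/2)$, and the sum over the rows sets $\bq=\bG$. Because $|s|d\ll1$, we may replace $\sin(sd/2)$ by $sd/2$. We may also ignore the longitudinal offsets of the rows, which change the amplitude only by that of a few atomic layers. Then
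\begin{equation}
R=4\pi\sigma_0n^2a^4\sum_{\bG\ne0}G^2\phi(aG)\left\langle\frac{\sin^2(s_GL/2)}{(s_G/2)^2}\right\rangle , \label{CRYS}
\end{equation}
\begin{equation}
s_G=G\theta_G-\bth\cdot\bG,\qquad \theta_G=\frac{G^2+\Delta m^2}{2pG}.
\end{equation}
For the three applications which follow we neglect $\Delta m^2$ against $G_1^2$, which is of order $(5\ {\rm keV})^2$.

At $\bth=0$ every term of (\ref{CRYS}) is bounded in $L$, and one recovers (\ref{RF}) up to a factor of order unity. The rate stays bounded as long as the beam lies inside the first Bragg angle, $\theta_0<G_1/2p$. This angle is only $3\times10^{-7}$ for tungsten at 10 GeV. If instead a plane wave satisfies $\bth\cdot\bG=G\theta_G$, the tilt cancels the Fresnel phase, and the corresponding term grows as $L^2$ beyond the Rayleigh length.

For a real beam $s_G$ has a continuous distribution. Let $W_G$ be its probability density at $s_G=0$. When $1/L$ is small compared with the spread of $s_G$, the last factor in (\ref{CRYS}) becomes $2\pi LW_G$, so that
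\begin{equation}
\frac{\scoh}{N}=\frac{R}{nL}=\frac{4\pi\sigma_0}{d}\;\omega\sum_{\bG\ne0}(aG)^2\phi(aG)\,W_G,\qquad \omega=\frac{2\pi a^2}{A}. \label{THICK}
\end{equation}
The sums are conveniently evaluated with the Poisson formula
\begin{equation}
\omega\sum_{\bG}(aG)^{m-1}\phi(aG)=c_m+\sum_{\brho\ne0}k_m(\rho/a), \label{POI}
\end{equation}
where $\brho$ runs over the lattice of rows. We shall see that $k_1>0$ and that $k_2(r)\simeq-r^{-3}$ at large $r$.

The first application is a round beam, uniform in the disc $|\bth|\le\theta_0$. Here
\[
W_G=\frac{2}{\pi\theta_0G}\left(1-\frac{\theta_G^2}{\theta_0^2}\right)^{1/2}
\]
for $\theta_G<\theta_0$, and $W_G=0$ otherwise. For $\theta_0\gg1/pa$ the square root can be dropped, and
\begin{equation}
\frac{\scoh}{N}=\frac{8\sigma_0a}{\theta_0d}\Big[c_2+\sum_{\brho\ne0}k_2(\rho/a)\Big]. \label{C1}
\end{equation}

The second is a parallel beam with the spectrum $F(p)=p_1/p^2$, $p\ge p_1$, for which $1/p$ is uniformly distributed. Tilt the crystal by an angle $0<\theta<G_1/2p_1$ in a generic direction. Then $W_G=2p_1/G^2$ if $\bth\cdot\bG>0$, and $W_G=0$ for the other half of the vectors. By (\ref{POI}) and the positivity of $k_1$,
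\begin{equation}
\frac{\scoh}{N}\ge\frac{4\pi\sigma_0p_1a^2}{d}\,(c_1-\omega). \label{C2}
\end{equation}

The third is an arbitrary beam. Average the orientation of the crystal uniformly over a cone of half-angle $\theta_1=2\theta_0+2/p_1a$. Each incoming direction is then spread over a disc of radius $\theta_1$, centred within $\theta_0$ of the axis. For $G\le2/a$ we have $\theta_0+\theta_G\le\theta_1/2$, and hence $W_G\ge\sqrt3/\pi\theta_1G$. The best orientation does at least as well as the average, so it gives
\begin{equation}
\frac{\scoh}{N}\ge2\sqrt3\,\sigma_0\,\frac{L_c}{d}\;\omega\sum_{G\le2/a}aG\,\phi(aG), \label{C3}
\end{equation}
with $L_c=2a/\theta_1$ as in (\ref{LAW}). In all three cases $R$ is proportional to $L$.

We now ask whether any other structure can do better: a bent or strained crystal, a quasicrystal, a stack of plates, or an arrangement designed atom by atom. The positions in (\ref{SIG}) are from here on arbitrary. Two numbers characterize the beam. The first, $g$, is an upper bound on the probability density of the projected angle $\bth\cdot{\bf e}$, for all transverse unit vectors ${\bf e}$ and at each $p$. The round beam has $g=2/\pi\theta_0$. The second, $h$, is an upper bound on $p^2F(p)$ at each direction $\bth$, where $F$ is the normalized spectrum. It bounds the probability density of $1/p$, and for a wide-band beam it is of the order of the typical momentum.

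Define
\begin{equation}
X_m=\int_{q\le Q}d^2q\;q^{m-1}\phi(aq)\int_{-\epsilon}^{\epsilon}ds\,|S(\bq,s)|^2 .
\end{equation}
At fixed $\bq$ and $p$, eq.~(\ref{S}) shows that the probability density of $s$ is at most $g/q$. By (\ref{EPS}) it vanishes outside $[-\epsilon,\epsilon]$. Therefore
\begin{equation}
\scoh\le\frac{\sigma_0a^4}{\pi}\,g\,X_2 . \label{X2}
\end{equation}
Alternatively, fix the direction of incidence and take it as the $z$ axis. If $\Delta m^2\ge0$, then $s$ lies in $[0,\epsilon]$, and its density is at most $2h/(q^2+\Delta m^2)\le2h/q^2$. Since $|S(-\bq,-s)|=|S(\bq,s)|$, the range $[0,\epsilon]$ gives one half of $X_1$. Thus, for each direction,
\begin{equation}
\scoh\le\frac{\sigma_0a^4}{\pi}\,h\,X_1 . \label{X1}
\end{equation}

To estimate $X_m$, choose a length $\ell<d$. For $|s|\le\epsilon$,
\[
\left[\frac{\sin(s\ell/2)}{s\ell/2}\right]^2\ge\eta\equiv\left[\frac{\sin(\epsilon d/2)}{\epsilon d/2}\right]^2 ,
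\]
and $\eta>0.999$ under the conditions quoted after (\ref{EPS}). We insert the ratio of the two sides into $X_m$ and extend both integrations to infinity. This can only increase the result. Now
\[
\int ds\left[\frac{\sin(s\ell/2)}{s\ell/2}\right]^2e^{isz}=\frac{2\pi}{\ell}\,\Lambda(z/\ell),\qquad \Lambda(t)=\max(1-|t|,0),
\]
and the integral over $\bq$ gives (\ref{K}). Hence
\begin{equation}
X_m\le\frac{4\pi^2}{\eta\,\ell\,a^{m+1}}\sum_{i,j}\Lambda(z_{ij}/\ell)\,k_m(\rho_{ij}/a), \label{PAIR}
\end{equation}
with $z_{ij}=z_i-z_j$ and $\rho_{ij}=|\brho_i-\brho_j|$. The long-range interference has disappeared from this expression. The diagonal terms give $Nc_m$. Distinct atoms contribute only if $|z_{ij}|<\ell$, and then
\begin{equation}
\rho_{ij}>\sqrt{d^2-\ell^2}. \label{SEP}
\end{equation}

The essential property of the kernel with $m=2$ is
\begin{equation}
k_2(r)<0\qquad\mbox{for }r\ge5,\quad v\le1/2 . \label{NEG}
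\end{equation}
To prove it, note that $\phi$ is the Fourier transform of a probability density $w(y)$. This density is the convolution of $w_0(y)=\frac14(1+|y|)e^{-|y|}$ with a Gaussian of variance $2v^2$. The representation $J_0(rx)=\frac2\pi\int_0^r(r^2-y^2)^{-1/2}\cos xy\,dy$ gives
\begin{equation}
\frac r2\,k_2(r)=-\int_0^r\frac{w''(y)\,dy}{\sqrt{1-y^2/r^2}}
=-w'(r)-\frac1{2r^2}\int_0^r y^2w''(y)V(y)\,dy . \label{ABEL}
\end{equation}
Here $V$ is defined by $(1-y^2/r^2)^{-1/2}=1+y^2V(y)/2r^2$. Its power series shows that $V$ is increasing and $V\ge1$. The limit $r\to\infty$ of (\ref{ABEL}) gives the asymptotics $k_2\simeq-r^{-3}$ quoted above.

The function $w_0''=\frac14(|y|-1)e^{-|y|}$ changes sign twice, and convolution with a Gaussian cannot increase the number of sign changes \cite{KAR}. Moreover, $w''$ is even, is negative at the origin and has zero integral. So there is a point $y_1>0$ with $w''\le0$ on $[0,y_1]$ and $w''\ge0$ beyond it. In particular $w'\le0$ for $y>0$. Put $T(r)=\int_r^\infty w\,dy$ and
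\begin{align}
B&=-\int_0^ry^2w''\,dy=-r^2w'(r)+2rw(r)+2T(r)-1,\\
D&=B-2r^2w'(r)\ \ge\ B .
\end{align}
Suppose that $D<0$. Then $B<0$, which requires $y_1<r$. The monotonicity of $V$ and the sign pattern of $w''$ give
\[
-\int_0^ry^2w''V\,dy\le V(y_1)B\le B .
\]
By (\ref{ABEL}), $r^3k_2(r)\le D<0$.

It remains to check that $D<0$. At $v=0$ and $r>0$ the functions $-w'$, $w$ and $T$ equal $\frac14e^{-r}$ times $r$, $1+r$ and $2+r$, respectively. As functions on the whole line, all three are log-concave where they are positive. At $r\ge1$ their logarithmic derivatives lie in $[-1,0]$. Each of them therefore obeys $f(r+y)\le f(r)e^{-\lambda y}$ for all real $y$, with some $\lambda\in[0,1]$. The Gaussian average over $y$ multiplies $f(r)$ by at most $e^{\lambda^2v^2}\le e^{v^2}$. Consequently
\begin{equation}
D\le\tfrac14\,e^{v^2-r}\,(3r^3+2r^2+4r+4)-1 .
\end{equation}
The right-hand side decreases for $r\ge3$. At $r=5$ and $v=1/2$ it equals $112.25\,e^{-4.75}-1<-0.02$. This proves (\ref{NEG}).

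Take $\ell=\sqrt{d^2-25a^2}$. By (\ref{SEP}) and (\ref{NEG}) no off-diagonal term in (\ref{PAIR}) is positive. With (\ref{X2}) we arrive at the first bound, valid for every arrangement and every thickness:
\begin{equation}
\boxed{\ \frac{\scoh}{N}\le\frac{4\pi\sigma_0\,c_2\,g\,a}{\eta\,\sqrt{d^2-25a^2}}\ } \label{B1}
\end{equation}

The kernel with $m=1$ is positive, so it needs a different argument. Write
\[
\phi(x)=e^{v^2}\int_{v^2}^\infty d\tau\,(\tau-v^2)\,e^{-\tau(1+x^2)} .
\]
Each Gaussian has a positive Hankel transform. Replacing the weight by $\tau$ and the lower limit by zero, we get
\begin{equation}
0<k_1(r)\le e^{v^2}\,\tfrac12\,rK_1(r).
\end{equation}
The plane Laplacian of $rK_1(r)$ is $rK_1-2K_0$, which is positive for $r\ge2$ because $K_1>K_0$. In that region the value of $rK_1$ at the centre of a disc is at most its mean over the disc.

Take now $\ell=\sqrt{d^2-64a^2}$ and consider the atoms in one layer $z<z_j<z+\ell$. In units of $a$ their transverse separations exceed 8. Fix an atom $i$ of the layer. Discs of radius 4 around the other atoms are disjoint and lie at distances $r\ge4$ from atom $i$. Hence, within the layer,
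\begin{equation}
\sum_{j\ne i}k_1(\rho_{ij}/a)\le\frac{e^{v^2}}{16\pi}\int_4^\infty\pi r^2K_1(r)\,dr=e^{v^2}K_2(4)<0.023 .
\end{equation}
The quantity $\ell\Lambda(z_{ij}/\ell)$ is the length of the set of $z$ for which both atoms belong to the layer. Integration over $z$ thus shows that the sum in (\ref{PAIR}) is at most $N(c_1+0.023)$. This estimate does not depend on the orientation of the target, so (\ref{X1}) can be averaged over the directions of incidence. We obtain the second bound, for $\Delta m^2\ge0$ and any collimation of the beam:
\begin{equation}
\boxed{\ \frac{\scoh}{N}\le\frac{4\pi\sigma_0\,(c_1+0.023)\,h\,a^2}{\eta\,\sqrt{d^2-64a^2}}\ } \label{B2}
\end{equation}

The resonances at large mass splitting, $\Delta m^2d/2p=\pm2\pi,\pm4\pi,\dots$, discussed in \cite{RARE,Z}, offer little more. For each $p$, centre the window in $s$ on $s_*=\Delta m^2/2p$ and drop $\Delta m^2$ from (\ref{EPS}). The terms of (\ref{PAIR}) then acquire factors $\cos s_*z_{ij}$. Without these factors the sum is non-negative, since it is the integral of a non-negative function. For $m=2$ none of its off-diagonal terms is positive, so their moduli add up to at most $Nc_2$. Thus (\ref{B1}), multiplied by 2, holds for all $|\Delta m^2|\ll p^2$.

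We can now compare the crystal with the bounds. For a round beam with $\theta_0\gg1/pa$ and rows along the shortest interatomic distance, the ratio of (\ref{C1}) to (\ref{B1}) is $1-O(a^2/d^2)$ as $\epsilon d\to0$. The constant $4\pi c_2$ in (\ref{B1}) therefore cannot be lowered.

For tungsten along $\langle111\rangle$ we take $Z=74$, $n=6.31\times10^{22}\ {\rm cm}^{-3}$, $d=2.741$~\AA, $a=0.126$~\AA\ and $u=0.4a=0.050$~\AA\ \cite{GEM}. Then
\[
c_1=0.368,\qquad c_2=0.341,\qquad \omega=0.0172,\qquad n\sigma_0=86.2\,(b/\mu_B)^2\ {\rm cm}^{-1}.
\]
The rows form a triangular lattice of spacing $20.5a$, and the sum in (\ref{C1}) is about $-11.0/20.5^3=-0.0013$. The crystal thus reaches 97\% of the bound (\ref{B1}). In other words, no rearrangement of tungsten atoms which keeps their minimal spacing can gain more than about 3\%. For the spectrum used in (\ref{C2}) one has $h=p_1$, and the crystal reaches 83\% of the bound (\ref{B2}).

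In (\ref{C3}), $\omega$ times the sum equals 0.28. Together with the two bounds this gives, for a round beam with $\theta_0\le10^{-4}$, $p_1\ge10$ GeV and negligible $\Delta m^2\ge0$,
\begin{equation}
0.9\ \le\ \frac{d}{\sigma_0L_c}\,\sup\frac{\scoh}{N}\ \le\ 2.9+5.3\,\frac{h}{p_1}, \label{TWO}
\end{equation}
where the supremum is over all arrangements. This is the precise form of (\ref{LAW}). It holds down to $\theta_0=0$.

Table~1 shows the rates for one metre of tungsten. They should be compared with the saturation value (\ref{RF}), which at 10 GeV and the same $\sigma_0$ is $2.5\times10^4(b/\mu_B)^2$. The incoherent rate, cut off at the nuclear size, is about $10^5(b/\mu_B)^2$. At $\theta_0=10^{-5}$ the coherent rate exceeds (\ref{RF}) by a factor of $4\times10^3$. For the detection threshold $R=10^{-4}$ \cite{GON} adopted in \cite{Z}, the accessible moment falls from $6\times10^{-5}\mu_B$ to $1\times10^{-6}\mu_B$, and it continues to fall as $L^{-1/2}$.

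\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Beam & $\langle111\rangle$ crystal & Upper bound\\
\hline
round, $\theta_0=10^{-4}$, $p=10$ GeV & $1.08\times10^7$ & $1.11\times10^7$\\
round, $\theta_0=10^{-5}$, $p=10$ GeV & $1.07\times10^8$ & $1.11\times10^8$\\
parallel, $F=p_1/p^2$, $p_1=10$ GeV & $1.11\times10^9$ & $1.34\times10^9$\\
\hline
\end{tabular}
\caption{The coherent rate $R$ in units of $(b/\mu_B)^2$ for a column density equal to one metre of tungsten. The crystal values follow from (\ref{THICK}). The bounds (\ref{B1}) and (\ref{B2}) apply to any arrangement of the atoms.}
\end{table}

The bounds also show where the method ends. Take $h\le100$ GeV and a column density equal to 100 m of tungsten. By (\ref{B2}), whatever the structure and the collimation, $R=10^{-4}$ requires $b>8\times10^{-9}\mu_B$. Scattering on electrons already limits the effective moments of muon neutrinos and of solar neutrinos to $6.8\times10^{-10}\mu_B$ and $6.4\times10^{-12}\mu_B$ \cite{EXP}. A disappearance experiment of this size cannot match these limits by any improvement of the converter's structure.

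The results above rely on the screened potential (\ref{ATOM}), on independent vibrations and on first order in $b^2$. The last condition is easily met. At $b=10^{-6}\mu_B$ the strongest single term of (\ref{CRYS}) would reach unity only in a perfect block about 2 m thick. The linear regime (\ref{C1}) sets in at $L\gg1/\theta_0G_1$, which is $4\ \mu$m for $\theta_0=10^{-5}$. A stack of centimetre plates, each aligned to well within $\theta_0$, therefore realizes (\ref{C1}), and no coherence between the plates is needed.

One case is left partly open: a beam which is both monochromatic and much narrower than $1/pa$. The bound (\ref{B1}) still holds there. Centring a round beam on the strongest Bragg reflection of tungsten gives, by (\ref{THICK}), at least 1.5\% of it. The law $R\propto L/\theta_0$ is thus optimal in this case as well, but we have not determined the best constant.

\end{document}
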